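\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Sharp stability threshold for a logarithmic NLS]
{The sharp stability threshold for standing waves of an inhomogeneous logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation
\[
i\partial_tu+\Delta u+|x|^{-1}u\log|u|^2=0,\qquad x\in\R^N,\quad N\ge2,
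\]
has the standing waves $e^{i(a^2-2a)t}e^{(N-1)a/2}e^{-a|x|}$, $a>0$. We prove that they are orbitally stable in $H^1(\R^N)$ if and only if $a>N/(N-1)$. This settles all the cases left open by Ardila. For $N/(N-1)<a\le2$ the waves are stable although they are not local minimizers of the energy at fixed mass. To treat them we correct the action by a Morawetz functional with a Carleman weight whose scale is selected by the solution. We also show that every solution with mass below that of the threshold wave converges weakly to zero, and that $H^1$ solutions are unique and conserve energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+|x|^{-1}u\log|u|^2=0,\qquad (t,x)\in\R\times\R^N,\quad N\ge2,
\end{equation}
for a complex-valued function $u$. Ardila~\cite{A26} found a curve of explicit standing waves of \eqref{NLS} and decided their stability on two of its arcs. We decide it at every point of the curve.

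When the coefficient of the logarithm is constant, the Cauchy problem was solved by Cazenave and Haraux~\cite{CH80}, and the Gaussian standing waves are stable by results of Cazenave~\cite{C83} and Ardila~\cite{A16}. After a repulsive harmonic potential is added, there can be two Gaussian waves, and Carles and Su~\cite{CS22} showed that both are unstable. Equation \eqref{NLS} also has two explicit waves at each frequency in $(-1,0)$, but we shall see that one of them can be stable.

The energy and the mass are
\[
E(u)=\frac12\int_{\R^N}|\nabla u|^2\,dx-\frac12\int_{\R^N}\frac{|u|^2\log|u|^2-|u|^2}{|x|}\,dx,
\qquad M(u)=\int_{\R^N}|u|^2\,dx.
\]
By \cite[Proposition~1.1]{A26}, each $u_0\in H^1(\R^N)$ generates a global solution which is bounded and weakly continuous in $H^1$, conserves mass, and satisfies $E(u(t))\le E(u_0)$ for all $t\in\R$. Uniqueness is proved in \cite[Proposition~1.2]{A26} under a pointwise lower bound on one of the solutions. We begin by removing this hypothesis.

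\begin{proposition}\label{prC}
For every $u_0\in H^1(\R^N)$, equation \eqref{NLS} has exactly one solution $u\in L^\infty_{\rm loc}(\R;H^1)$ with $u(0)=u_0$. It is bounded in $H^1$, belongs to $C(\R;H^1)\cap C^1(\R;H^{-1})$, and conserves mass and energy.
\end{proposition}

The standing waves of \cite[Proposition~1.4]{A26} are $e^{i\omega t}\phi_a$, where
\[
\phi_a(x)=e^{\frac{N-1}{2}a}e^{-a|x|},\qquad \omega=a^2-2a,\qquad a>0.
\]
Each $\phi_a$ is a critical point of the action $S_\omega=E+\frac\omega2M$. The upper branch $a=1+\sqrt{1+\omega}$ and the lower branch $a=1-\sqrt{1+\omega}$ meet at $\omega=-1$. The mass
$M(\phi_a)=|\mathbb S^{N-1}|\Gamma(N)(2a)^{-N}e^{(N-1)a}$
is minimal at
\[
a_*:=\frac N{N-1},\qquad\text{and we put}\qquad M_*:=M(\phi_{a_*}).
\]

\begin{definition}
Let $\dist_a(u):=\inf_{\theta\in\R}\|u-e^{i\theta}\phi_a\|_{H^1}$. We call $e^{i\omega t}\phi_a$ orbitally stable if the solutions of \eqref{NLS} satisfy $\sup_{t\in\R}\dist_a(u(t))\to0$ as $\|u(0)-\phi_a\|_{H^1}\to0$, and orbitally unstable if they do not.
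\end{definition}

Stability for $a>2$ and instability for $1<a<a_*$ are Theorems~1.8 and~1.9 of \cite{A26}. The ranges $0<a\le1$ and $a_*\le a\le2$ are left open in \cite[Remark~1.10]{A26}. Our main result completes the classification.

\begin{theorem}\label{thM}
Let $N\ge2$ and $a>0$. The standing wave $e^{i\omega t}\phi_a$ is orbitally stable in $H^1(\R^N)$ if and only if $a>a_*$. More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a>a_*$, there are $\delta_0,C>0$ such that $\|u_0-\phi_a\|_{H^1}\le\delta_0$ implies
\[
\sup_{t\in\R}\dist_a(u(t))\le C\|u_0-\phi_a\|_{H^1}.
\]
\item If $0<a\le a_*$, the wave is unstable under radial perturbations.
\end{enumerate}
\end{theorem}

Thus the upper branch is stable exactly for $\omega>-1+(N-1)^{-2}$, while the lower branch and the wave at $\omega=-1$ are unstable. On the upper branch, this is the threshold suggested by the slope criterion of Weinstein~\cite{W86} and Grillakis, Shatah, and Strauss~\cite{GSS}. Those works, like the variational proof in \cite{A26}, derive stability from a minimizing property. In the new range of stability, that property is false.

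\begin{proposition}\label{prN}
If $a_*<a\le2$, every $H^1$ neighborhood of $\phi_a$ contains a function $u$ with $M(u)=M(\phi_a)$ and $E(u)<E(\phi_a)$.
\end{proposition}

Indeed, when $\omega\le0$ the conservation laws allow the wave to lose mass through slow radiation. The idea behind Theorem~\ref{thM}(i) is that such radiation is never emitted. Small waves feel the repulsive potential $|x|^{-1}\log|u|^{-2}$, and a formal tunneling computation suggests that they reach infinity with kinetic energy $|\nabla u|^2$ at least $|u|^2$. Since $-\omega<1$, such waves contribute positively to the action. To turn this into a proof, we add to the action a functional $\mathcal A_\ell$ which restores coercivity and is almost nonincreasing in time. Its scale $\ell(t)$ is a slowly varying function that tracks the logarithm of the amplitude of the tail of $u(t)$. The use of almost monotone or Morawetz corrections to the energy comes from Martel, Merle, and Tsai~\cite{MMT} and Rapha\"el and Szeftel~\cite{RS11}. Our exponentially weighted commutator estimate is in the spirit of Froese and Herbst~\cite{FH82} and Escauriaza, Kenig, Ponce, and Vega~\cite{EKPV}.

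For $a<a_*$, we extend the ejection argument of \cite[Section~6]{A26} so that it allows several unstable or neutral modes. The case $a=a_*$ is degenerate. Such cases were treated by Comech and Pelinovsky~\cite{CP03}, Ohta~\cite{O11}, and Maeda~\cite{M12} under smoothness assumptions that $E$ does not satisfy. We use instead the following global result, whose mass condition is optimal because of the wave $\phi_{a_*}$.

\begin{theorem}\label{thD}
If $u_0\in H^1(\R^N)$ and $M(u_0)<M_*$, then $u(t)\rightharpoonup0$ in $H^1(\R^N)$ as $|t|\to\infty$.
\end{theorem}

Section~\ref{prel} collects inequalities, the Morawetz identity, and the expansion of the action. Proposition~\ref{prC} is proved in Section~\ref{cau}. Section~\ref{var} contains the proof of Proposition~\ref{prN} and a sharp virial inequality. Stability is proved in Section~\ref{stab}, and Theorem~\ref{thD} and instability in Section~\ref{inst}. The spectral facts are deferred to Appendix~\ref{asp}.

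\subsection*{Notation}
We write $r=|x|$ and split $|\nabla u|^2=|\partial_ru|^2+|\nabla_\theta u|^2$ into radial and angular parts. Integrals are taken over $\R^N$ with respect to $dx$ unless otherwise indicated, and $\|\cdot\|_2$ and $(\cdot,\cdot)$ denote the norm and real inner product of $L^2$. We fix $\alpha=1/N$ and set $\log_+=\max\{\log,0\}$,
\[
g(z)=z\log|z|^2,\quad G(z)=\tfrac12|z|^2(\log|z|^2-1),\quad
m_1(u)=\int\frac{|u|^2}r,\quad j(u)=\IM(\overline u\,\partial_ru).
\]
We fix smooth functions $\zeta_1,\zeta_2\ge0$ with $\zeta_1^2+\zeta_2^2=1$, $\zeta_1=1$ on $[0,1]$, and $\zeta_1=0$ on $[2,\infty)$. For $R\ge1$ we put $\zeta_{i,R}=\zeta_i(r/R)$. Once $a$ is fixed, we abbreviate $\phi=\phi_a$ and $\dist=\dist_a$. The positive constants $c,C$ never depend on $R$ or on the scale $\ell$, whereas $C_R$ may depend on $R$.

\section{Preliminaries}\label{prel}

By \cite[Lemmas~2.1 and~2.3]{A26}, $E$ is of class $C^1$ on $H^1$, and
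\begin{equation}\label{emb}
H^1(\R^N)\hookrightarrow L^q(\R^N,r^{-1}dx)\quad\text{compactly for }q\in\{2-\alpha,\,2,\,2+\alpha\}.
\end{equation}
In particular, $m_1(f)$ and $\int G(f)/r$ are weakly sequentially continuous on $H^1$. For $f\in H^1\setminus\{0\}$ we have
\begin{gather}
(N-1)m_1(f)\le2\|f\|_2\|\nabla f\|_2,\label{unc}\\
\int\frac{|f|^2\log|f|^2}{r}\le m_1(f)\Big[\log m_1(f)+\mathcal C_N+(N-1)\log\frac{\|\nabla f\|_2^2}{m_1(f)}\Big],\label{LS}
\end{gather}
where $\mathcal C_N$ depends only on $N$, and both are equalities for every $\phi_a$. The first follows by integration by parts. The second is due to Dolbeault and Zuniga~\cite[Theorem~1.1]{DZ} for $N\ge3$, and is proved in \cite[Lemma~2.2]{A26} for $N=2$. We also use the inequality of Cazenave and Haraux~\cite{CH80},
\begin{equation}\label{CH}
\big|\IM\big((g(z)-g(z'))\,\overline{(z-z')}\big)\big|\le4|z-z'|^2,\qquad z,z'\in\C.
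\end{equation}

\begin{lemma}\label{leG}
There is $C=C(N)$ such that, for $\Omega=\{R_1<r<R_2\}$ with $2\le R_1+1\le R_2\le\infty$, all $f\in H^1(\Omega)$, and all $K>0$,
\[
\int_\Omega\frac{|f|^2}{r^2}\log_+\frac{|f|^2}K
\le C\Big(\frac{\|f\|_{L^2(\Omega)}^2}{K}\Big)^{2/N}\int_\Omega\frac{|\nabla f|^2+|f|^2}{r^2}.
\]
\end{lemma}

\begin{proof}
Cut $\Omega$ into shells of width between $1$ and $2$. They satisfy a uniform cone condition, so the Gagliardo--Nirenberg inequality $\int|f|^{2+4/N}\le C\|f\|_{L^2}^{4/N}\|f\|_{H^1}^2$ holds on all of them with one constant. On each shell, $r$ varies by a factor of at most $3$. Use $\log_+s\le\frac N2s^{2/N}$ and sum.
\end{proof}

\begin{lemma}[Morawetz identity]\label{leM}
Let $u\in C(\R;H^1)$ solve \eqref{NLS}. Let $b(r)$ and $w(r)$ be real, with $b\in C^1_b(\R^N)$ and $X:=w(r)x/r\in C_b^3(\R^N)$. Then
\[
\frac d{dt}\int b|u|^2=2\int b'j(u),\qquad \frac d{dt}\int w\,j(u)=\mathcal I_w(u),
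\]
where
\begin{align*}
\mathcal I_w(u):={}&\int\Big(2w'|\partial_ru|^2+\frac{2w}r|\nabla_\theta u|^2-\frac12(\Delta\Div X)|u|^2\Big)\\
&-\int\Big(\frac w{r^2}(\log|u|^2+N-2)+\frac{w'}r\Big)|u|^2.
\end{align*}
\end{lemma}

\begin{proof}
The first identity follows by pairing the equation with $ibu$. For the second, let $J_n$ be spatial mollifiers and put $u_n=J_nu$ and $F=g(u)/r\in C(\R;H^{-1})$. Then $i\partial_tu_n+\Delta u_n=-J_nF$. The usual computation expresses $\frac d{dt}\int wj(u_n)$ as the first line of $\mathcal I_w(u_n)$ plus
\[
-\RE\int J_nF\,(2X\cdot\nabla\overline{u_n}+\overline{u_n}\Div X).
\]
Since $|X|^2\le Cr$, \eqref{emb} shows that $XF$ is bounded in $L^2$ on bounded time intervals. By Friedrichs' commutator lemma, $XJ_nF\to XF$ in $L^2$, boundedly on such intervals. We may therefore pass to the limit in the time-integrated identity, and the last display becomes
\[
-2\int\frac Xr\cdot\nabla G(u)-\int\frac{\Div X}r|u|^2\log|u|^2.
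\]
Now integrate by parts, using $\Div(X/r)=w'/r+(N-2)w/r^2$. There are no contributions from $0$ or $\infty$, because $X/r$ is bounded and $G(u)/r\in L^1$.
\end{proof}

Fix $a>0$. The linearization at $\phi$ involves the operators
\[
L_-=-\Delta+a^2-\frac{(N-1)a}r,\qquad L_+=L_--\frac2r,
\]
whose forms on real $H^1$ functions are denoted by $\mathcal F_\pm$. For $h=p+iq$ with $p,q$ real, put $\mathcal F[h]=\mathcal F_+[p]+\mathcal F_-[q]$ and
\begin{gather*}
\mathcal P(h)=-\frac2r\big(G(\phi+h)-G(\phi)-g(\phi)p\big),\qquad
\mathcal R(h)=r\mathcal P(h)+|h|^2\log\phi^2+2p^2,\\
\mathcal N(h)=g(\phi+h)-g(\phi)-h\log\phi^2-2p.
\end{gather*}
Since $S_\omega'(\phi)=0$ and $\log\phi^2=(N-1)a-2ar$,
\begin{equation}\label{exp}
2\big(S_\omega(\phi+h)-S_\omega(\phi)\big)=\int\big(|\nabla h|^2+\omega|h|^2+\mathcal P(h)\big)=\mathcal F[h]+\int\frac{\mathcal R(h)}r.
\end{equation}
The first two parts of the next lemma adapt \cite[Lemma~6.1]{A26}.

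\begin{lemma}\label{leR}
Let $h\in H^1$ and $R\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\[
\int_{r<2R}\frac{|\mathcal R(h)|}r\le C_R\|h\|_{H^1}^{2+\alpha},\qquad
\int_{r>2R}\frac{|\mathcal R(h)|}r\le C\int_{r>2R}|h|^2+C\|h\|_{H^1}^{2+\alpha}.
\]
\item For each fixed $\psi\in H^1$, $\int|\mathcal N(h)\psi|/r=o(\|h\|_{H^1})$ as $\|h\|_{H^1}\to0$.
\item Pointwise, $\mathcal P(h)\ge-\frac2r\big(1+\log(\phi+|h|)\big)|h|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotients $\mathcal R/\phi^2$ and $\mathcal N/\phi$ are continuous functions of $z=h/\phi$ alone. They are $O(|z|^3)$ and $O(|z|^2)$ near $0$, and $O(|z|^2\log|z|)$ and $O(|z|\log|z|)$ near infinity. Hence
\[
\frac{|\mathcal R(h)|}{|h|^2}+\frac{|\mathcal N(h)|}{|h|}\le C\log\Big(1+\frac{|h|}\phi\Big)\le
\begin{cases}C_R|h|^\alpha,&r<2R,\\ C(r+|h|^\alpha),&r>2R.\end{cases}
\]
With \eqref{emb}, this gives (i). It also bounds the integral in (ii) by
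$C\|h\|_2\|\psi\|_{L^2(r>2R)}+C_R\|h\|_{H^1}^{1+\alpha}\|\psi\|_{H^1}$, where $R$ is arbitrary. Part (iii) follows from Taylor's formula with integral remainder, since $D^2G(z)[h,h]\le(\log|z|^2+2)|h|^2$ for $z\ne0$.
\end{proof}

When $\dist(u)$ is small, $\int u\phi$ lies within $C\dist(u)$ of $e^{i\beta}M(\phi)$, where $\beta$ is a phase realizing the distance. We then define $\theta$ modulo $2\pi$ by $e^{-i\theta}\int u\phi>0$, and call $h=p+iq:=e^{-i\theta}u-\phi$ the \emph{remainder} of $u$. It satisfies
\begin{equation}\label{mod}
\dist(u)\le\|h\|_{H^1}\le C\dist(u),\quad (q,\phi)=0,\quad 2(p,\phi)=M(u)-M(\phi)-\|h\|_2^2.
\end{equation}

\section{The Cauchy problem}\label{cau}

We combine \eqref{CH} with Strichartz estimates, as Hayashi~\cite{H25} did for constant coefficients, and conclude by an argument of Yudovich type.

\begin{proof}[Proof of Proposition~\ref{prC}]
Let $u,v\in L^\infty(0,T;H^1)$ be solutions with the same datum, and put $f=u-v$. Constants may depend on the norms of $u$ and $v$. If $|z|\ge|z'|$, then $|g(z)-g(z')|\le2(1+|\log|z||)|z-z'|$ and $|z|\ge|z-z'|/2$. Treating $|f|\ge e^{-A}$ and $|f|<e^{-A}$ separately, we find for every $A\ge1$
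\begin{equation}\label{pt}
|g(u)-g(v)|\le C\big(A+\log_+|u|+\log_+|v|\big)|f|+Ce^{-\alpha A/4}|f|^{1-\alpha/2}.
\end{equation}
Let $p=3N/4$ and $\varrho=2p/(p-1)$. The pair $(3,\varrho)$ is Strichartz admissible and $H^1\subset L^\varrho$. On an interval $[t_0,t_0+\tau]$ with $\tau\le1$, let $\mathsf S=L^\infty_tL^2_x\cap L^3_tL^\varrho_x$ and $\mathsf S'=L^1_tL^2_x+L^{3/2}_tL^{\varrho'}_x$. Split space at $r=\sqrt\tau$ and note that $\|r^{-1}\|_{L^p(r<\sqrt\tau)}=C\tau^{1/6}$. H\"older's inequality gives
\begin{equation}\label{sm}
\|r^{-1/2}f\|_{L^2_{t,x}}\le C\tau^{1/4}\|f\|_{\mathsf S},\qquad
\|r^{-1/2}F\|_{\mathsf S'}\le C\tau^{1/4}\|F\|_{L^2_{t,x}}.
\end{equation}
The functions $\log_+|u|$ and $\log_+|v|$ are bounded in every $L^s$ with $1\le s<\infty$. Since $p<N$, their quotients by $r$ are bounded in $L^p$. Moreover, $r^{-1/2}|f|^{1-\alpha/2}$ is bounded in $L^2$ by \eqref{emb}. The Strichartz estimates \cite[Theorem~2.3.3]{C03}, \eqref{pt}, and \eqref{sm} therefore yield
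\[
\|f\|_{\mathsf S}\le C\|f(t_0)\|_2+C(A\tau^{1/2}+\tau^{1/3})\|f\|_{\mathsf S}+Ce^{-\alpha A/4}.
\]
Take $\tau=cA^{-2}$ with $c$ small, and put $y(t)=\|f(t)\|_2^2+e^{-\alpha A/2}$. Then $\|f\|_{\mathsf S}^2\le Cy(t_0)$. By \eqref{CH}, $y'\le8m_1(f)$, so \eqref{sm} gives
\[
y(t)\le(1+C\tau^{1/2})y(t_0)\le e^{C_1A\tau}y(t_0),\qquad t_0\le t\le t_0+\tau,
\]
with $C_1$ independent of $A$. Hence $y(t)\le e^{C_1A(t+\tau)-\alpha A/2}$. Letting $A\to\infty$, we get $f(t)=0$ for $t<\alpha/(2C_1)$. Iteration and time reversal prove uniqueness.

Let $u$ be the solution provided by \cite[Proposition~1.1]{A26}. By uniqueness, the energy inequality holds from every initial time, so $E(u(t))$ is constant. Since $\int G(u(t))/r$ is continuous in $t$, so is $\|u(t)\|_{H^1}$. Thus weak continuity improves to $u\in C(\R;H^1)$, and the equation gives $u\in C^1(\R;H^{-1})$.
\end{proof}

\section{Variational properties of the standing waves}\label{var}

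We first show that the profiles with $a_*<a\le2$ are not local minimizers, and then identify $M_*$ as the threshold for positivity of the virial.

\begin{proof}[Proof of Proposition~\ref{prN}]
For $a_*<b<2$ we have $\frac d{db}E(\phi_b)=\frac12b(2-b)\frac d{db}M(\phi_b)>0$. Hence $E(\phi_b)<E(\phi_a)$ and $M(\phi_b)<M(\phi_a)$ when $a_*<b<a$. Choose $f\in C_c^\infty$ of mass $M(\phi_a)-M(\phi_b)$ and put $f_n=n^{-N/2}f(\cdot/n)$. Then $f_n\rightharpoonup0$ in $H^1$ and $\|\nabla f_n\|_2\to0$. By \eqref{emb}, $E(\phi_b+f_n)\to E(\phi_b)$, while $M(\phi_b+f_n)\to M(\phi_a)$. Multiplication by constants tending to $1$ makes the mass exactly $M(\phi_a)$. The squared $H^1$ distance to $\phi_a$ tends to $\|\phi_b-\phi_a\|_{H^1}^2+M(\phi_a)-M(\phi_b)$, which is small for $b$ near $a$.
\end{proof}

\begin{lemma}[Sharp virial inequality]\label{leV}
For $f\in H^1\setminus\{0\}$,
\[
\mathcal V(f):=2\|\nabla f\|_2^2-\int\frac{|f|^2(\log|f|^2+N-1)}r\ge m_1(f)\log\frac{M_*}{M(f)}.
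\]
\end{lemma}

\begin{proof}
Put $s=\|\nabla f\|_2^2/m_1(f)$. By \eqref{unc}, $m_1(f)\le4(N-1)^{-2}sM(f)$. Inserting this in \eqref{LS} gives
\[
\mathcal V(f)/m_1(f)\ge2s-N\log s-\log M(f)-c_N
\]
for a real constant $c_N$, with equality for every $\phi_a$. The function $2s-N\log s$ is minimal at $s=N/2$. For $f=\phi_a$, direct integration gives $s=(N-1)a/2$ and $\mathcal V(\phi_a)=0$. Taking $a=a_*$ shows that $\min_s(2s-N\log s)-c_N=\log M_*$.
\end{proof}

\section{Stability above the threshold}\label{stab}

Throughout this section $a>a_*$. Since $-\omega=1-(a-1)^2<1$, we can fix $\mu$ and $\sigma$ with
\[
\max\{0,-\omega\}<\mu<2\sigma<1.
\]
We construct two weights depending on a scale $\ell$. An exponential weight $e^{2\Psi_\ell}$ increases across the region $r<\ell$, and a slowly varying weight $W_\ell$ increases beyond it.

\begin{lemma}[The Carleman weight]\label{leW}
There is a smooth function $\Psi_\ell(r)$ of $r>0$ and $\ell\ge1$ with the following properties.
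\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Psi_\ell\le\min\{r+\sqrt r,\sigma\ell\}-1/r$, and $\Psi_\ell=\sigma\ell-1/r$ for $r\ge\ell$. Moreover,
\[
\Psi_\ell'\ge r^{-2},\qquad 0\le\partial_\ell\Psi_\ell\le\sigma,\qquad |\Psi_\ell^{(n)}|\le C(r+r^{-1})r^{-n}\quad(0\le n\le3).
\]
\item $\Psi_\ell\le\Psi_{\sqrt\ell}+C$ for $r\le\log^3\ell$.
\item The function $B_\ell:=r^2\Psi_\ell'\Psi_\ell''+\Psi_\ell-r\Psi_\ell'$ satisfies $B_\ell\ge c\sqrt r-C$ for $1\le r\le\ell$, and $B_\ell\ge\sigma\ell-C$ for $r\ge\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta>0$, let $P(s)=\sqrt{2(s-\sigma)}\,e^{-\eta/(s-\sigma)}$ if $s>\sigma$, and $P(s)=0$ otherwise. This function is smooth and nondecreasing, and $PP'<1$ because $e^{-z}(1+z)<1$ for $z>0$. As $\eta\downarrow0$, $P$ increases to $\sqrt{2(s-\sigma)}$, with convergence in $C^1_{\rm loc}(\sigma,\infty)$. The limit has first fixed point $1-\sqrt{1-2\sigma}$, where its slope exceeds $1$. We may thus fix $\eta$ so that $P$ has a first positive fixed point $s_0\in(\sigma,1)$ and $P'(s_0)>1$. Then $s-P(s)\ge\gamma(s_0-s)$ on $[\sigma,s_0]$ for some $\gamma>0$.

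Let $s(y)$ solve $ys'=P(s)-s$ on $(0,\infty)$ with $s(1)=\sigma$, and put $\Phi(y)=ys(y)$. Then $0<s<s_0$, $s_0-s\le Cy^\gamma$, and $\Phi=\sigma$ on $[1,\infty)$. Furthermore,
\[
\Phi'=P(s)\in[0,1],\qquad y\Phi''=P'(s)(P(s)-s)\le0,\qquad |\Phi^{(n)}|\le C_ny^{1-n},
\]
and
\[
\mathcal B(y):=y^2\Phi'\Phi''+\Phi-y\Phi'=y\,(s-P(s))\,(1-P(s)P'(s))>0.
\]
Define
\[
\Psi_\ell(r)=\ell\,\Phi(y)-\frac1r,\qquad y=\frac{\tau(r)}\ell,\qquad \tau(r)=r+\sqrt r.
\]
Part (i) follows from the properties just listed and $\partial_\ell\Psi_\ell=\Phi-y\Phi'$. Since $0\le s_0y-\Phi(y)\le Cy^{1+\gamma}$, we have $\Psi_\ell-\Psi_{\sqrt\ell}\le C\tau^{1+\gamma}\ell^{-\gamma/2}$, which gives (ii).

For $r\ge1$ the term $-1/r$ contributes $O(1)$ to $B_\ell$, so
\[
B_\ell=\frac{r^2\tau'^3}{\ell}\Phi'\Phi''+\ell(\Phi-y\Phi')+(\tau-r\tau')\Phi'+r^2\tau'\tau''\Phi'^2+O(1).
\]
Here $r^2\tau'^3\le\tau^2=\ell^2y^2$, because $(1+z/2)^3\le(1+z)^2$ on $[0,1]$. Also $\tau-r\tau'=\frac12\sqrt r$ and $r^2\tau'\tau''\ge-\frac38\sqrt r$. Therefore
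\[
B_\ell\ge\ell\,\mathcal B(y)+\tfrac18\sqrt r\,\Phi'(y)-C.
\]
We have $\mathcal B=\sigma$ on $[1,\infty)$. Since $\mathcal B>0$ and $\Phi'(0+)=s_0$, we also have $\inf(\mathcal B+\Phi')>0$. This proves (iii).
\end{proof}

For the second weight, let $U_*(y)=\sqrt{\mu(1-1/y)_+}$. Given $\Lambda\ge2$ and $\chi\in C_c^\infty((1,\Lambda);[0,1])$, put $U(y)=\int_0^y\chi U_*'$. Then $0\le U\le U_*$ and $(U^2)'\le\mu y^{-2}\one_{y<\Lambda}$. By a suitable choice of $\Lambda$ and $\chi$, we can make $\sup|U-U_*|$ as small as we wish. Set
\[
W_\ell(r)=2U(r/\ell),\qquad \psi_\ell(r)=\frac\mu2\min\{r,\ell\}\one_{r<\Lambda\ell},\qquad V_\ell=\frac{2\psi_\ell}r.
\]
Since $U_*^2+\mu\min\{1,1/y\}=\mu>-\omega$, we can fix $\Lambda$ and $\chi$ so that
\begin{equation}\label{Wp}
0\le W_\ell\le2,\qquad 0\le\tfrac12W_\ell W_\ell'\le\frac{\mu\ell}{r^2}\one_{r<\Lambda\ell},\qquad \omega+V_\ell+\tfrac14W_\ell^2\ge c>0.
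\end{equation}
Note that $W_\ell=0$ for $r\le\ell$. With $\kappa\in(0,1)$ to be fixed in Lemma~\ref{leC}, define the phase-invariant functionals
\begin{gather*}
\mathcal A_\ell(u)=\int\Big(\tfrac12W_\ell^2|u|^2-\big(W_\ell+\kappa e^{2\Psi_\ell-2\sigma\ell}\big)j(u)\Big),\\
Q_\ell(u)=\int\zeta_{1,\Lambda\ell}\,e^{2\Psi_\ell}|u|^2,\qquad
D_\ell(u)=\int_{r>1}\frac{|\nabla(e^{\Psi_\ell}u)|^2+|e^{\Psi_\ell}u|^2}{r^2}.
\end{gather*}
Because $a>1$, we can fix $\ell_0\ge1$ with $\ell_0^{24}\ge4\int e^{2(r+\sqrt r)}\phi^2$. By Lemma~\ref{leW}(i),
\begin{equation}\label{Qb}
Q_k(u)\le\tfrac12\ell_0^{24}+2e^{2\sigma k}\dist(u)^2\qquad(k\ge1).
\end{equation}

\begin{definition}
A pair $(u,\ell)\in H^1\times[\ell_0,\infty)$ is $\eps$-admissible if
\[
\dist(u)\le\eps,\qquad \ell^{12}e^{-\sigma\ell}\le2\eps,\qquad Q_k(u)\le k^{24}\quad\text{for all }k\in[\ell_0,\ell].
\]
\end{definition}

In the rest of this section $\eps$ is small, and $o(\cdot)$ refers to the limit $\eps\to0$, uniformly in all functions, scales, and time intervals. For admissible pairs, $1/\ell=o(1)$ and $e^{-\sigma\ell}=o(\eps)$. Furthermore,
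\begin{equation}\label{tail}
\int_{r>\ell}|u|^2\le C\eps^2,\qquad \int_{k<r<\Lambda k}|u|^2\le Ck^{24}e^{-2\sigma k}\quad(\ell_0\le k\le\ell).
\end{equation}
The coefficients of $\mathcal A_\ell$ are bounded by $Ce^{2\Psi_\ell-2\sigma\ell}\le C$, while $\|e^{\Psi_\ell}\phi\|_2\le C$ and $|\nabla\phi|=a\phi$. Hence the remainder $h$ of $u$ satisfies
\begin{equation}\label{Ah}
|\mathcal A_\ell(u)-\mathcal A_\ell(h)|\le Ce^{-\sigma\ell}\big(\|h\|_{H^1}+e^{-\sigma\ell}\big)=o(\eps^2),\qquad|\mathcal A_\ell(h)|\le C\|h\|_{H^1}^2.
\end{equation}

\begin{lemma}[Coercivity of the corrected action]\label{leC}
There is $\kappa\in(0,1)$ such that every $\eps$-admissible pair satisfies
\[
2\big(S_\omega(u)-S_\omega(\phi)\big)+\mathcal A_\ell(u)\ge c\dist(u)^2-C|M(u)-M(\phi)|^2-o(\eps^2).
\]
\end{lemma}

\begin{proof}
Let $h$ be the remainder of $u$. Cover $\{\ell_0<r<\Lambda\ell\}$ by $\{\ell<r<\Lambda\ell\}$ and unit shells $\{k\le r\le k+1\}$ with $\ell_0\le k\le\ell$. Since $\mu<2\sigma$, summing \eqref{tail} gives $\|e^{\psi_\ell}u\|_2\le C$. Also $e^{\psi_\ell}\phi\le e^{r/2}\phi\in L^2\cap L^\infty$. Hence $\|e^{\psi_\ell}h\|_2\le C$ and
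\[
\log(\phi+|h|)\le-\psi_\ell+C+C|e^{\psi_\ell}h|^\alpha.
\]
By the H\"older and Sobolev inequalities, $\int|h|^2|e^{\psi_\ell}h|^\alpha\le C\|h\|_{H^1}^2$. Put $h_i=\zeta_{i,R}h$, where $2R\le\ell$. Lemma~\ref{leR}(iii) now gives
\[
\int\zeta_{2,R}^2\mathcal P(h)\ge\int V_\ell|h_2|^2-\frac CR\|h\|_{H^1}^2.
\]
By \eqref{Wp}, the quadratic form $X^2-W_\ell XY+(\omega+V_\ell+\frac12W_\ell^2)Y^2$ is uniformly positive definite. Since $h_2=h$ on the support of $W_\ell$, we obtain
\[
\int\big(|\nabla h_2|^2+\omega|h_2|^2+\zeta_{2,R}^2\mathcal P(h)\big)+\mathcal A_\ell(h)\ge c_1\|h_2\|_{H^1}^2-\Big(\kappa+\frac CR\Big)\|h\|_{H^1}^2,
\]
with $c_1\in(0,1)$ independent of $\kappa$ and $R$. After decreasing $c_1$, Lemmas~\ref{leS1} and~\ref{leR}(i) give
\begin{align*}
\int\big(|\nabla h_1|^2&+\omega|h_1|^2+\zeta_{1,R}^2\mathcal P(h)\big)=\mathcal F[h_1]+\int\zeta_{1,R}^2\frac{\mathcal R(h)}r\\
&\ge c_1\|h_1\|_{H^1}^2-C\Big|\int h\phi\Big|^2-\Big(\frac CR+C_R\eps^\alpha\Big)\|h\|_{H^1}^2.
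\end{align*}
Add the two inequalities, and use \eqref{exp} and
\begin{equation}\label{IMS}
|\nabla h_1|^2+|\nabla h_2|^2=|\nabla h|^2+\big(|\nabla\zeta_{1,R}|^2+|\nabla\zeta_{2,R}|^2\big)|h|^2.
\end{equation}
Take $\kappa=c_1/4$, then fix $R$ large, and then let $\eps$ be small. The lemma follows from \eqref{Ah} and \eqref{mod}, which gives $|\int h\phi|\le|M(u)-M(\phi)|+C\eps^2$.
\end{proof}

By Lemma~\ref{leM}, the derivative of $\mathcal A_\ell$ along a solution, at fixed $\ell$, is
\[
\dot{\mathcal A}_\ell(u):=2\int W_\ell W_\ell'\,j(u)-\mathcal I_{W_\ell}(u)-\kappa e^{-2\sigma\ell}\,\mathcal I_{e^{2\Psi_\ell}}(u).
\]
The weight $e^{2\Psi_\ell}$ is allowed there, since the factor $e^{-2/r}$ makes it flat at the origin.

\begin{lemma}[Carleman--Morawetz estimate]\label{leD}
Every $\eps$-admissible pair satisfies
\[
\dot{\mathcal A}_\ell(u)\le e^{-2\sigma\ell}\Big(-\frac\kappa4D_\ell(u)+C\ell^{13}\Big).
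\]
\end{lemma}

\begin{proof}
We drop the index $\ell$ and put $w=e^{2\Psi}$ and $v=e^\Psi u$. An integration by parts gives
\[
\int2w'|\partial_ru|^2=\int4\Psi'|\partial_rv|^2+\int\Big(4\Psi'^3+8\Psi'\Psi''+\frac{4(N-1)}r\Psi'^2\Big)|v|^2.
\]
For any radial weight,
\begin{equation}\label{bil}
\Delta\Div\Big(\frac{wx}r\Big)=w'''+\frac{2(N-1)}rw''+\frac{(N-1)(N-3)}{r^2}\Big(w'-\frac wr\Big).
\end{equation}
Here $w''=(2\Psi''+4\Psi'^2)w$ and $w'''=(2\Psi'''+12\Psi'\Psi''+8\Psi'^3)w$. The terms $\Psi'^3$ and $\Psi'^2/r$ cancel in $\mathcal I_w$, which leaves
\[
\mathcal I_w(u)=\int\Big(4\Psi'|\partial_rv|^2+\frac2r|\nabla_\theta v|^2+\frac{|v|^2}{r^2}\big(2B-\log|v|^2-\beta\big)\Big),
\]
where
\[
\beta=r^2\Psi'''+2(N-1)r\Psi''+(N-1)(N-3)\Big(\Psi'-\frac1{2r}\Big)+N-2.
\]
We use Lemma~\ref{leW}(i). On $\{r<1\}$ the gradient terms are nonnegative, and the other terms contribute $O(1)$ because $w\le Ce^{-2/r}$. On $\{r>1\}$ we have $|\beta|\le C$, and the gradient terms are at least $|\nabla v|^2/r^2$.

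Apply Lemma~\ref{leG} to $v$ on $\{1<r<\Lambda\ell\}$ with $K=C_0\ell^{24}$, and on $\{r>\Lambda\ell\}$ with $K=C_0\eps^2e^{2\sigma\ell}$. By admissibility and \eqref{tail}, a large fixed $C_0$ makes the resulting constants at most $\frac12$. Hence
\begin{align*}
\mathcal I_w(u)\ge\frac12D-C&+\int_{1<r<\Lambda\ell}\frac{|v|^2}{r^2}\big(2B-24\log\ell-C\big)\\
&+\int_{r>\Lambda\ell}\frac{|v|^2}{r^2}\Big(2B-2\sigma\ell+2\log\frac1\eps-C\Big).
\end{align*}
By Lemma~\ref{leW}(iii) and $\sigma\ell\ge\log(1/\eps)$, both brackets are at least $\log(1/\eps)$ for $r\ge\ell$. The first one is nonnegative for $r\ge\log^3\ell$, and is at least $-C\log\ell$ for all $r\ge1$. On the remaining region we use admissibility at the smaller scale $\sqrt\ell$. By Lemma~\ref{leW}(ii),
\[
\int_{r<\log^3\ell}|v|^2\le CQ_{\sqrt\ell}(u)\le C\ell^{12}.
\]
We have proved
\begin{equation}\label{I1}
\mathcal I_w(u)\ge\frac12D+\log\frac1\eps\int_{r>\ell}\frac{|v|^2}{r^2}-C\ell^{13}.
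\end{equation}

We turn to $W$. We have $W'\ge0$, $|W^{(n)}|\le Cr^{-n}$ for $n\le3$, and $|\partial_ru|^2-Wj(u)\ge-\frac14W^2|u|^2$. With \eqref{bil} and \eqref{Wp}, this yields
\[
\mathcal I_W(u)-2\int WW'j(u)\ge-\int_{r>\ell}\frac{W|u|^2}{r^2}\big(\log|u|^2+\mu\ell\,\one_{r<\Lambda\ell}\big)-C\int_{r>\ell}\frac{|u|^2}{r^2}.
\]
Apply Lemma~\ref{leG} to $u$ on $\{\ell<r<\Lambda\ell\}$ with $K=e^{-\mu\ell}$, and on $\{r>\Lambda\ell\}$ with $K=1$. In both cases $\|u\|_{L^2(\Omega)}^2/K=o(1)$, by \eqref{tail} and $\mu<2\sigma$. Since $v=e^{\sigma\ell-1/r}u$ for $r>\ell$, we get
\begin{equation}\label{I2}
\mathcal I_W(u)-2\int WW'j(u)\ge-e^{-2\sigma\ell}\Big(o(1)D+C\int_{r>\ell}\frac{|v|^2}{r^2}\Big).
\end{equation}
Adding $\kappa e^{-2\sigma\ell}$ times \eqref{I1} to \eqref{I2} proves the lemma for small $\eps$.
\end{proof}

At a fixed scale, the error $\ell^{13}e^{-2\sigma\ell}$ would accumulate in time. We now choose the scale so that the negative term in Lemma~\ref{leD} absorbs it.

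\begin{proposition}[Almost monotonicity]\label{prA}
Let $u$ be a solution with $\dist(u(t))\le\eps$ on $[0,T]$. There is a Lipschitz function $\ell(t)$ such that $(u(t),\ell(t))$ is $\eps$-admissible for all $t\in[0,T]$ and, uniformly in $u$ and $T$,
\[
\mathcal A_{\ell(T)}(u(T))\le\mathcal A_{\ell(0)}(u(0))+o(\eps^2).
\]
\end{proposition}

\begin{proof}
Choose $\bar\ell\ge\ell_0$ with $(1+T)\bar\ell^{24}e^{-2\sigma\bar\ell}\le\eps^2$. Consider the compact, possibly empty, set
\[
\mathcal Z=\{(s,k)\in[0,T]\times[\ell_0,\bar\ell]:Q_k(u(s))\ge k^{24}\},
\]
and define $\ell(t)>0$ by
\[
\ell(t)^4=\min\Big\{\bar\ell^4,\ \min_{(s,k)\in\mathcal Z}\big(k^4+|t-s|\big)\Big\}.
\]
By \eqref{Qb}, every $(s,k)\in\mathcal Z$ satisfies $k^{12}e^{-\sigma k}\le2\eps$, and so does $k=\bar\ell$. For small $\eps$, the numbers $k\ge\ell_0$ satisfying this inequality form a half-line whose endpoint tends to infinity as $\eps\to0$. Hence $\ell(t)$ lies in this half-line. By construction $Q_k(u(t))<k^{24}$ for $\ell_0\le k<\ell(t)$, and the weak inequality at $k=\ell(t)$ follows by continuity. This proves admissibility. Since $\ell^4$ is $1$-Lipschitz, $|\ell'|\le\ell^{-3}$ almost everywhere.

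The quantities $\mathcal A_\ell(u(t))$ and $Q_\ell(u(t))$ are $C^1$ functions of the two variables $(t,\ell)$, and
\begin{equation}\label{der}
e^{2\sigma\ell}|\partial_\ell\mathcal A_\ell|+Q_\ell+|\partial_\ell Q_\ell|+|\partial_tQ_\ell|\le C(1+\ell^2D_\ell).
\end{equation}
Indeed, the coefficients of $\mathcal A_\ell$ do not depend on $\ell$ in $\{r>\Lambda\ell\}$. Thus, by Lemmas~\ref{leM} and~\ref{leW}(i), each term on the left is an integral of $|u|^2$ and $j(u)$ over $\{r<2\Lambda\ell\}$, with coefficients bounded by $C$ for $r<1$ and by $Ce^{2\Psi_\ell}$ for $r>1$. As $e^{2\Psi_\ell}j(u)=j(e^{\Psi_\ell}u)$, \eqref{der} follows. Put
\[
\mathsf D(t)=e^{-2\sigma\ell(t)}D_{\ell(t)}(u(t)),\qquad \mathsf e(t)=\ell(t)^{13}e^{-2\sigma\ell(t)}.
\]
Lemma~\ref{leD}, \eqref{der}, and $|\ell'|\le\ell^{-3}$ give
\begin{equation}\label{dA}
\frac d{dt}\mathcal A_{\ell(t)}(u(t))\le-\frac\kappa8\mathsf D(t)+C\mathsf e(t)\qquad\text{a.e.}
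\end{equation}
It therefore suffices to prove
\begin{equation}\label{abs}
\int_0^T\mathsf e\,dt\le o(1)\int_0^T\mathsf D\,dt+o(\eps^2).
\end{equation}
Since $\mathsf e=o(\eps^2)$, we may assume $T\ge1$. The times at which $\ell(t)=\bar\ell$ contribute at most $\eps^2\bar\ell^{-11}$.

Suppose that $\ell(t)<\bar\ell$, and choose $(s,k)\in\mathcal Z$ with $\ell(t)^4=k^4+|t-s|$. We have $\ell(s)\le k$ by definition, and $\ell(s)\ge k$ because $\ell^4$ is $1$-Lipschitz. Thus $\ell(s)=k$. Let $I\subset[0,T]$ be a unit interval containing $s$. On $I$ we have $|\ell-k|\le1$. Applying \eqref{der} to $\mathsf Q(t')=Q_{\ell(t')}(u(t'))$, we obtain
\[
k^{24}\le\mathsf Q(s)\le\int_I\big(\mathsf Q+|\mathsf Q'|\big)\,dt'\le C+Ck^2e^{2\sigma k}\int_I\mathsf D\,dt'.
\]
Since $k$ is large and $\ell(t)\ge k$, it follows that
\[
\int_I\mathsf D\,dt'\ge ck^{22}e^{-2\sigma k}\ge ck\,\ell(t)^{21}e^{-2\sigma\ell(t)}=ck\,\ell(t)^8\mathsf e(t).
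\]
For $t'\in I$ we have $1+|t-t'|\le2+|t-s|\le\ell(t)^4$. As $1/k=o(1)$, we conclude that
\[
\mathsf e(t)\le o(1)\int_0^T\frac{\mathsf D(t')}{(1+|t-t'|)^2}\,dt'.
\]
Integration over the times with $\ell(t)<\bar\ell$ proves \eqref{abs}. The proposition follows by integrating \eqref{dA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thM}\textup{(i)}]
Let $\delta=\|u_0-\phi\|_{H^1}$ be small. By uniqueness we may assume $\delta>0$. By \eqref{exp} and Lemma~\ref{leR}(i),
\[
|S_\omega(u_0)-S_\omega(\phi)|+|M(u_0)-M(\phi)|^2\le C\delta^2.
\]
Put $\eps(T)=\max\{\delta,\max_{0\le t\le T}\dist(u(t))\}$, and suppose that $\eps=\eps(T)$ is small. For $t\in[0,T]$, apply Proposition~\ref{prA} on $[0,t]$. Together with Lemma~\ref{leC} at time $t$, the conservation laws, and \eqref{Ah} at time $0$, it gives
\[
c\dist(u(t))^2\le C\delta^2+\mathcal A_{\ell(0)}(u_0)+o(\eps^2)\le C\delta^2+o(\eps^2).
\]
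Hence there are $\eps_0,C_0>0$, independent of $u$ and $T$, such that $\eps(T)\le\eps_0$ implies $\eps(T)\le C_0\delta$. The function $\eps(T)$ is continuous and $\eps(0)=\delta$. If $(1+C_0)\delta<\eps_0$, it follows that $\eps(T)\le C_0\delta$ for all $T\ge0$. For negative times, apply this to $\overline{u(-t)}$.
\end{proof}

\section{Orbital instability at and below the threshold}\label{inst}

We first prove Theorem~\ref{thD}, which covers $a=a_*$, and then treat $a<a_*$.

\begin{proof}[Proof of Theorem~\ref{thD}]
Assume $u_0\ne0$ and put $\gamma=\log(M_*/M(u_0))>0$. Fix a smooth, increasing, concave function $w_1$ with $w_1(y)=y$ for $y\le2$ and $w_1'(y)=y^{-2}$ for $y\ge3$. Let $w(r)=Rw_1(r/R)$. Then $w'\le w/r$, and for $r\ge R$ we have $R\le w\le CR$ and $w'\ge cRw/r^2$. By \eqref{bil},
\[
\mathcal I_w(u)\ge\int\Big(2w'|\nabla u|^2-\frac w{r^2}|u|^2\big(\log|u|^2+N-1+C\one_{r>2R}\big)\Big).
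\]
Put $u_i=\zeta_{i,R}u$. We split the gradient as in \eqref{IMS}, and write
\[
|u|^2\log|u|^2=\sum_i|u_i|^2\log|u_i|^2-|u|^2\sum_i\zeta_{i,R}^2\log\zeta_{i,R}^2.
\]
The localization errors are supported in $\{R\le r\le2R\}$, where $w=r$. For large $R$ they are at most
\[
\frac{|u|^2}r\Big(\frac CR-\sum_i\zeta_{i,R}^2\log\zeta_{i,R}^2\Big)\le\frac{|u|^2}r\Big(\frac\gamma2\zeta_{1,R}^2+C_\gamma\zeta_{2,R}^2\Big).
\]
Consequently, for some $K>0$ depending on $\gamma$ but not on $R$,
\[
\mathcal I_w(u)\ge\mathcal V(u_1)-\frac\gamma2m_1(u_1)+cR\int\frac{R|\nabla u_2|^2+|u_2|^2}{r^2}-CR\int\frac{|u_2|^2}{r^2}\log_+\frac{|u_2|^2}K.
\]
Apply Lemma~\ref{leG} to $u_2(\sqrt R\,\cdot)$, whose mass is at most $R^{-N/2}M_*$. It shows that the last integral is at most $CK^{-2/N}R^{-1}$ times the preceding one. By Lemma~\ref{leV}, for every sufficiently large $R$,
\[
\frac d{dt}\int w\,j(u)\ge\frac\gamma2m_1(u_1)\ge\frac\gamma{2R}\int_{r<R}|u|^2.
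\]
Since $\int wj(u)$ is bounded in time, $\int_{r<R}|u(t)|^2$ is integrable over $\R$. It is also uniformly continuous, because $u$ is bounded in $H^1$ and $\partial_tu$ in $H^{-1}$. Hence it tends to zero as $|t|\to\infty$. Since $R$ can be arbitrarily large, $u(t)\rightharpoonup0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thM}\textup{(ii)}]
If $a=a_*$, take $u_0=(1-\delta)\phi$ with $0<\delta<1$. Theorem~\ref{thD} gives $\liminf_{t\to\infty}\dist(u(t))\ge\|\phi\|_{H^1}$, which proves instability.

Let $0<a<a_*$, and take $\lambda_n,\xi_n,d_n$ from Lemma~\ref{leS2}. Let $\lambda$ be the smallest positive $\lambda_n$. By uniqueness, radial data give radial solutions. Suppose that such a solution satisfies
\begin{equation}\label{trap}
M(u)=M(\phi),\qquad E(u)\le E(\phi),\qquad\sup_{t\ge0}\dist(u(t))\le\eps,
\end{equation}
with $\eps$ small. Write $u=e^{i(\omega t+\vartheta(t))}(\phi+h)$, where $h=p+iq$ is the remainder and $\vartheta\in C^1$. Then
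\begin{equation}\label{heq}
\partial_tp=L_-q-\frac{\IM\mathcal N(h)}r+\dot\vartheta q,\qquad
\partial_tq=-L_+p+\frac{\RE\mathcal N(h)}r-\dot\vartheta(\phi+p).
\end{equation}
Differentiating $(q,\phi)=0$ and using Lemma~\ref{leR}(ii) gives $|\dot\vartheta|\le C\|h\|_{H^1}$. Put $x_n=(p,d_n)$ and $y_n=(q,\xi_n)$. Since $(p,\phi)=-\frac12\|h\|_2^2$, Lemmas~\ref{leR}(ii) and~\ref{leS2} and \eqref{heq} give, as $\eps\to0$,
\begin{equation}\label{ode}
\dot x_n=y_n+o(\|h\|_{H^1}),\qquad \dot y_n=\lambda_n^2x_n+o(\|h\|_{H^1}).
\end{equation}
Next let $Y=\|\zeta_{2,R}h\|_2^2$. Pair the equation
\[
i\partial_th=-\Delta h+\omega h-\frac{g(\phi+h)-g(\phi)}r+\dot\vartheta(\phi+h)
\]
with $i\zeta_{2,R}^2h$ and use \eqref{CH}. This gives
\begin{equation}\label{Yd}
|\dot Y|\le C\big(R^{-1}+\|\phi\|_{L^2(r>R)}\big)\|h\|_{H^1}^2\le CR^{-1}\|h\|_{H^1}^2.
\end{equation}
Define
\[
Z_+=\sum_{\lambda_n>0}(\lambda_nx_n+y_n)^2,\qquad
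Z_-=\sum_{\lambda_n>0}(\lambda_nx_n-y_n)^2+\sum_{\lambda_n=0}(\lambda^2x_n^2+y_n^2)+Y.
\]
By \eqref{trap}, \eqref{exp}, and Lemmas~\ref{leR}(i) and~\ref{leS2},
\[
0\ge c\|h\|_{H^1}^2-C\sum_nx_n^2-CY-C_R\|h\|_{H^1}^{2+\alpha}.
\]
Thus $\|h\|_{H^1}^2\le C(Z_++Z_-)$ once $\eps$ is small depending on $R$, with $C$ independent of $R$. Fix $R$ large and then $\eps$ small. Using \eqref{ode}, \eqref{Yd}, and $2\lambda^2xy\le\lambda(\lambda^2x^2+y^2)$, we get
\[
\frac d{dt}(Z_+-Z_-)\ge2\lambda Z_+-\lambda Z_--\frac\lambda2(Z_++Z_-)=\frac{3\lambda}2(Z_+-Z_-).
\]
As $Z_+$ is bounded, \eqref{trap} forces $Z_+(0)\le Z_-(0)$.

We violate this condition with the initial data used in \cite{A26}. Let $\eta=\xi_1+\frac i2\lambda_1d_1$. We may assume that $R$ was chosen so large that $\|\zeta_{2,R}\eta\|_2^2<\lambda_1^2$. Let $u_0$ be the positive multiple of $\phi+\delta\eta$ with mass $M(\phi)$. Its remainder is $h_0=\delta\eta+O_{H^1}(\delta^2)$. Lemma~\ref{leR}(i), applied with arbitrarily large radii, shows that $\int|\mathcal R(h_0)|/r=o(\delta^2)$. Hence
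\begin{gather*}
2\big(E(u_0)-E(\phi)\big)=-\tfrac34\lambda_1^2\delta^2+o(\delta^2)<0,\\
Z_+(0)-Z_-(0)=\big(2\lambda_1^2-\|\zeta_{2,R}\eta\|_2^2\big)\delta^2+o(\delta^2)>0
\end{gather*}
for all small $\delta>0$. These solutions therefore satisfy $\sup_{t\ge0}\dist(u(t))>\eps$, although $u_0\to\phi$ in $H^1$ as $\delta\to0$.
\end{proof}

\appendix
\section{Spectral analysis of the linearization}\label{asp}

For $b>0$, the operator $-\Delta-b/r$ with form domain $H^1(\R^N)$ has essential spectrum $[0,\infty)$. Its negative eigenvalues are $-b^2/(2n+N-1)^2$, $n=0,1,\dots$, and the lowest is simple; see \cite{N79}. In particular, for every $a>0$ we have $L_-\ge0$ and $\ker L_-=\R\phi$, and $L_-\ge c>0$ on $\{\phi\}^\perp$.

By \eqref{emb}, each form $\mathcal F_\pm$ is the square of an equivalent $H^1$ norm minus a weakly continuous form. The standard compactness argument gives the following principle, on $H^1$ as well as on its radial subspace. If $\mathcal F_\pm[f]>0$ for all $f\ne0$ orthogonal to given functions $e_1,\dots,e_k\in L^2$, then
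\begin{equation}\label{coer}
\mathcal F_\pm[f]\ge c\|f\|_{H^1}^2-C\sum_n(f,e_n)^2\qquad\text{for all }f.
\end{equation}
This applies to $\mathcal F_-$ with $e_1=\phi$.

\begin{lemma}\label{leS1}
If $a>a_*$, then $\mathcal F[h]\ge c\|h\|_{H^1}^2-C|\int h\phi|^2$ for all $h\in H^1(\R^N)$.
\end{lemma}

\begin{proof}
The second eigenvalue of $L_+$, counted with multiplicity, is $a^2-((N-1)a+2)^2/(N+1)^2$. It is positive because $a>1$. Hence $\mathcal F_+$ cannot be nonpositive on a two-dimensional space. The function $\psi=\partial_a\phi_a=(\frac{N-1}2-r)\phi$ satisfies $L_+\psi=-2(a-1)\phi$ and $(\psi,\phi)=\frac12\frac d{da}M(\phi_a)>0$. Thus $\mathcal F_+[\psi]<0$, and $\mathcal F_+(\psi,p)=0$ for all $p\perp\phi$. It follows that $\mathcal F_+[p]>0$ for every nonzero $p\perp\phi$. Now apply \eqref{coer}.
\end{proof}

The next lemma extends \cite[Lemmas~A.2 and~A.3]{A26} to the case where $L_+$ has several negative eigenvalues or a kernel.

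\begin{lemma}\label{leS2}
Let $0<a<a_*$. There are finitely many numbers $\lambda_1\ge\dots\ge\lambda_m\ge0$, with $\lambda_1>0$, and real radial functions $\xi_n,d_n\in H^1$ orthogonal to $\phi$, such that
\[
L_-d_n=\xi_n,\qquad L_+\xi_n+\lambda_n^2d_n\in\R\phi,\qquad(\xi_n,d_k)=\delta_{nk}.
\]
Moreover, every radial $h=p+iq\in H^1$ satisfies
\[
\mathcal F[h]\ge c\|h\|_{H^1}^2-C\Big|\int h\phi\Big|^2-C\sum_n(p,d_n)^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the space of real radial $L^2$ functions orthogonal to $\phi$, and let $A\ge c>0$ be the restriction of $L_-$ to $\mathcal X$. Then $A^{1/2}$ is an isomorphism from $D(A)$ onto $\mathcal X\cap H^1$. By \eqref{emb}, the form
\[
\mathfrak k[f]=\mathcal F_+[A^{1/2}f]=\|Af\|_2^2-2m_1(A^{1/2}f),\qquad f\in D(A),
\]
is a compact perturbation of the form of $A^2$. It is therefore closed and bounded below, and its operator has essential spectrum in $[c^2,\infty)$. Let $-\lambda_1^2\le\dots\le-\lambda_m^2$ be the nonpositive eigenvalues of this operator, with orthonormal eigenfunctions $f_n$. The function $(\frac N2-ar)\phi$ belongs to $\mathcal X\cap H^1$, and direct integration gives
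\[
\mathcal F_+\big[(\tfrac N2-ar)\phi\big]=a(a-a_*)M(\phi)<0.
\]
Hence $m\ge1$ and $\lambda_1>0$.

Put $\xi_n=A^{1/2}f_n$ and $d_n=A^{-1/2}f_n$. The eigenvalue equation says that $\mathcal F_+(\xi_n,p)=-\lambda_n^2(d_n,p)$ for all $p\in\mathcal X\cap H^1$, and the three stated relations follow. If $p\in\mathcal X\cap H^1$ is nonzero and orthogonal to every $d_n$, then $A^{-1/2}p$ is orthogonal to every $f_n$. Thus $\mathcal F_+[p]=\mathfrak k[A^{-1/2}p]>0$, and \eqref{coer} gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A16} A. H. Ardila, \emph{Orbital stability of Gausson solutions to logarithmic Schr\"odinger equations}, Electron. J. Differential Equations (2016), No.~335.

\bibitem{A26} A. H. Ardila, \emph{Orbital stability and instability of standing waves for an inhomogeneous logarithmic Schr\"odinger equation}, arXiv:2611.07167.

\bibitem{CS22} R. Carles and C. Su, \emph{Nonuniqueness and nonlinear instability of Gaussons under repulsive harmonic potential}, Comm. Partial Differential Equations 47 (2022), 1176--1192.

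\bibitem{C83} T. Cazenave, \emph{Stable solutions of the logarithmic Schr\"odinger equation}, Nonlinear Anal. 7 (1983), 1127--1140.

\bibitem{C03} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CH80} T. Cazenave and A. Haraux, \emph{\'Equations d'\'evolution avec non lin\'earit\'e logarithmique}, Ann. Fac. Sci. Toulouse Math. 2 (1980), 21--51.

\bibitem{CP03} A. Comech and D. Pelinovsky, \emph{Purely nonlinear instability of standing waves with minimal energy}, Comm. Pure Appl. Math. 56 (2003), 1565--1607.

\bibitem{DZ} J. Dolbeault and A. Zuniga, \emph{Symmetry breaking and weighted Euclidean logarithmic Sobolev inequalities}, arXiv:2210.12488.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce, and L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. 10 (2008), 883--907.

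\bibitem{FH82} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982), 429--447.

\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{H25} M. Hayashi, \emph{Uniqueness of solutions for the logarithmic Schr\"odinger equation}, arXiv:2503.20531.

\bibitem{M12} M. Maeda, \emph{Stability of bound states of Hamiltonian PDEs in the degenerate cases}, J. Funct. Anal. 263 (2012), 511--528.

\bibitem{MMT} Y. Martel, F. Merle, and T.-P. Tsai, \emph{Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schr\"odinger equations}, Duke Math. J. 133 (2006), 405--466.

\bibitem{N79} M. M. Nieto, \emph{Hydrogen atom and relativistic pi-mesic atom in $N$-space dimensions}, Amer. J. Phys. 47 (1979), 1067--1072.

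\bibitem{O11} M. Ohta, \emph{Instability of bound states for abstract nonlinear Schr\"odinger equations}, J. Funct. Anal. 261 (2011), 90--110.

\bibitem{RS11} P. Rapha\"el and J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. 24 (2011), 471--546.

\bibitem{W86} M. I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986), 51--67.

\end{thebibliography}

\end{document}
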